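\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Pro Tor-unitality by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrow proved that the pro Tor vanishing conditions which govern pro excision for an ideal are independent of the ring containing it and of the base ring, and deduced that ideals of commutative, Noetherian rings are pro Tor-unital. We give a short proof of his theorem, in full generality, by showing that each of the conditions is equivalent to one phrased in terms of the ideal alone.

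The argument is a single dimension shift along Suslin's pseudo-free resolution. It uses the long exact Tor sequence, but no spectral sequences or derived tensor products. It works degree by degree and also computes the first non-zero pro Tor group.

MSC: 19D55 (primary), 16E30 (secondary).
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and statement of the main result}

The relative $K$-groups $K_n(A,I)$ of an ideal $I$ depend in general on the ring $A$ which contains it, as R.~Swan \cite{Swan} showed. By work of A.~Suslin and M.~Wodzicki \cite{SW,Suslin}, the obstruction to removing this dependence lies in the groups $\Tor_n^{\Z\ltimes I}(\Z,\Z)$, $n>0$. The first of these is $I/I^2$, so in geometric situations they seldom vanish. G.~Corti\~nas \cite{Cortinas} and T.~Geisser and L.~Hesselholt \cite{GH06,GH11} therefore worked with all powers of $I$ at once, and obtained excision for the pro abelian groups $\{K_n(A,I^r)\}_r$ (rationally in the former case) under the following hypothesis.

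\begin{definition}
We call a non-unital ring $I$ {\em pro Tor-unital} when the pro abelian group $\{\Tor_n^{\Z\ltimes I^r}(\Z,\Z)\}_r$ vanishes for every $n>0$.
\end{definition}

The main theorem of M.~Morrow's paper \cite{Morrow} makes this hypothesis checkable, by allowing the rings $\Z\ltimes I^r$ to be exchanged for any ring in which $I$ is an ideal:

\begin{theorem}[{Morrow \cite[Thm.~0.2]{Morrow}; see Thm.~\ref{thm_intrinsic}}]\label{thm_main}
Suppose that $A\to B$ is a homomorphism of algebras over a commutative ring $k$, which carries an ideal $I\subseteq A$ isomorphically onto an ideal of $B$. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item $\{\Tor_n^A(A/I^r,A/I^r)\}_r=0$ for all $n>0$.
\item $\{\Tor_n^B(B/I^r,B/I^r)\}_r=0$ for all $n>0$.
\item $\{\Tor_n^{k\ltimes I^r}(k,k)\}_r=0$ for all $n>0$.
\item $I$ is pro Tor-unital.
\end{enumerate}
\end{theorem}

Its best known consequence is that ideals of commutative, Noetherian rings are pro Tor-unital, and so satisfy pro excision in $K$-theory. For a recent non-commutative application see \cite[\S7.1]{CMPT}.

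The aim of this note is to give a simpler proof of Theorem \ref{thm_main}. The original proof compares Tor groups along a homomorphism of pro rings. Two change of rings spectral sequences extend the vanishing hypothesis to all modules over the quotient ring, a Mayer--Vietoris sequence splits certain mixed Tor groups, and then each direction of the equivalence has its own argument and a further spectral sequence.

We do not compare the ambient rings at all. To a non-unital ring $J$ we attach elementary abelian groups $U_0(J)=J/J^2$, $U_1(J)$, $U_2(J),\dots$, and we show that each of (i)--(iv) is equivalent to:
\begin{enumerate}
\item[(v)] $\{U_n(I^r)\}_r=0$ for all $n\ge0$.
\end{enumerate}
One exact sequence (Lemma \ref{lem_shift}) gives all four equivalences, in both directions. It also gives two refinements which are not stated in \cite{Morrow}: the theorem holds in any finite range of degrees $1\le n\le N$, and the first non-zero pro Tor group is the same for all four choices of ring.

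We now describe the relation to earlier work. The groups $U_n(J)$ are the homology of a known complex (Example \ref{eg_complex}), namely the pseudo-free resolution of Suslin \cite{Suslin}. It was adapted to pro rings by Geisser--Hesselholt \cite[\S1]{GH06}, and appears in exactly our form in R.~Iwasa's paper \cite{Iwasa}. These authors show that Tor-unitality over $\Z$ makes the complex exact, using a spectral sequence in the pro setting, and apply this to the homology of linear groups. Thus the construction and the implication (iv)$\Rightarrow$(v) are theirs, although we reprove the latter. What we add is that exactness is also sufficient, and that this criterion is valid over every ambient ring. The general idea of detecting such Tor vanishing by a resolution of the ideal occurs for Artin algebras in work of M.~Auslander, M.~I.~Platzeck, and G.~Todorov \cite{APT}, and that of describing the relevant modules without reference to an ambient ring occurs in notes of D.~Quillen \cite{Quillen}.

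For a single ideal, rather than a pro ideal, there are arguments with derived tensor products. Morrow gives one for each direction \cite[Rmk.~1.9]{Morrow}, and G.~Tamme \cite[Lem.~23]{Tamme} proves the analogue of (i)$\Rightarrow$(ii) for ring spectra. (The Noetherian application needs the opposite direction, from $A$ back to $\Z\ltimes I^r$.) Finally, M.~Kerz, F.~Strunk, and Tamme \cite{KST} and M.~Land and Tamme \cite{LT} have reached pro excision in $K$-theory for commutative, Noetherian rings by routes which bypass Theorem \ref{thm_main}.

\subsection*{Leitfaden}
Section \ref{sec_equiv} is self-contained. The entire proof of Theorem \ref{thm_main} consists of Definition \ref{def_U}, Lemma \ref{lem_shift}, and the short deductions of Proposition \ref{prop_key} and Theorem \ref{thm_intrinsic}. Section \ref{sec_noeth} recalls how the Noetherian applications follow.

\subsection*{Notation, etc.}
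All rings are associative, and they have a unit unless called non-unital. Ideals are two-sided, and modules are left modules by default.

Pro objects are inverse systems $X_\infty=\{X_r\}_r$ indexed by $r\ge1$. A pro abelian group is zero when for each $r$ some transition map $X_s\to X_r$ is zero. Pro abelian groups form an abelian category, in which levelwise exact sequences are exact. An {\em ideal} $J_\infty$ of a pro ring $R_\infty$ is a family of ideals $J_r\subseteq R_r$ preserved by the transition maps. An {\em $R_\infty$-module} $M_\infty$ is an inverse system of $R_r$-modules $M_r$ in which each map $M_s\to M_r$ is linear over $R_s\to R_r$.

We use freely that $\Tor^R_*(X,M)$ and its long exact sequences are natural in the ring and the modules simultaneously.

\section{The equivalence of the pro Tor vanishing conditions}\label{sec_equiv}

We start by defining the groups in condition (v). The recipe is the usual one for syzygies, with copies of the non-unital ring taking the place of a free module.

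\begin{definition}\label{def_U}
Let $J$ be a non-unital ring and $M$ a $J$-module. Write $J[M]=\bigoplus_{m\in M}J\cdot[m]$ for the direct sum of copies of $J$ indexed by the set $M$, and put
\[\ep:J[M]\To M,\quad x[m]\mapsto xm,\qquad\qquad \Omega M:=\Ker\ep.\]
Thus there is an exact sequence of $J$-modules
\begin{equation}\label{eq_ses}
0\To\Omega M\To J[M]\stackrel{\ep}{\To}JM\To0.
\end{equation}
It is natural in the pair $(J,M)$: compatible maps $f:J\to J'$ and $g:M\to M'$ act by $x[m]\mapsto f(x)[g(m)]$. Starting from the $J$-module $\Omega^0J:=J$, set
\[\Omega^{n+1}J:=\Omega(\Omega^nJ),\qquad\qquad U_n(J):=\Omega^nJ/J\Omega^nJ\qquad(n\ge0).\]
Each $U_n$ is a functor from non-unital rings to abelian groups.
\end{definition}

We will prove Theorem \ref{thm_main} in the following form:

\begin{theorem}\label{thm_intrinsic}
In the situation of Theorem \ref{thm_main}, each of conditions (i)--(iv) is equivalent to:
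\begin{enumerate}
\item[(v)] $\{U_n(I^r)\}_r=0$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

\begin{example}[Low degrees; Suslin's complex]\label{eg_complex}
We have $U_0(J)=J/J^2$. The module $\Omega J$ consists of the formal sums $\sum x_i[y_i]$, with $x_i,y_i\in J$, such that $\sum x_iy_i=0$. So $U_1(J)$ vanishes exactly when each such relation is a $J$-linear combination of such relations. In general, the groups $U_n(J)$ are the homology of the complex
\[\cdots\To J[\Omega^2J]\To J[\Omega J]\To J[J]\To J\To0,\]
which is the pseudo-free resolution mentioned in the introduction.
\end{example}

The theorem is a special case of a statement about a single pro ring:

\begin{proposition}\label{prop_key}
Let $J_\infty$ be an ideal of a pro ring $R_\infty$, and let $n\ge0$. The following are equivalent:
\begin{enumerate}\itemsep0pt
\item[$(a_n)$] $\{\Tor_i^{R_r}(R_r/J_r,R_r/J_r)\}_r=0$ for $1\le i\le n$.
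\item[$(b_n)$] $\{U_i(J_r)\}_r=0$ for $0\le i<n$.
\end{enumerate}
When they hold, $\{\Tor_{n+1}^{R_r}(R_r/J_r,R_r/J_r)\}_r\cong\{U_n(J_r)\}_r$.
\end{proposition}

Since $(b_n)$ does not mention $R_\infty$, this also contains Morrow's version of the theorem for general pro rings \cite[Prop.~1.8]{Morrow}.

\begin{proof}[\bf Proof of Theorem \ref{thm_intrinsic} from Proposition \ref{prop_key}]
The power $I^r$ is the additive span of the $r$-fold products of elements of $I$, so the system of non-unital rings $\{I^r\}_r$ is the same whether it is formed in $A$ or in $B$. Apply the proposition, for all $n$, with $J_r=I^r$ and with $R_r$ equal in turn to $A$, $B$, $k\ltimes I^r$, and $\Z\ltimes I^r$.
\end{proof}

\begin{remark}\label{rem_free}
The ambient ring enters the proof through the following observation. Suppose that $J$ is an ideal of a ring $R$ and that $M$ is an $R$-module. Then $\ep$ is the composition of the $R$-linear maps
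\[J[M]\subseteq R[M]\To M,\]
where $R[M]$ is the free $R$-module on the set $M$. In particular, \eqref{eq_ses} is a sequence of $R$-modules, and inductively each $\Omega^nJ$ is an $R$-module. Moreover, although $J[M]$ need not be flat, {\em the map $\ep:J[M]\to M$ induces zero on all higher Tor groups over $R$}, because it factors through a free module.
\end{remark}

Now fix $R_\infty$ and $J_\infty$ as in the proposition. Given an $R_\infty$-module $M_\infty$, we form the $R_\infty$-modules $J_\infty[M_\infty]$, $J_\infty M_\infty$, and $\Omega M_\infty$ levelwise, and we abbreviate
\[T_i(M_\infty):=\{\Tor_i^{R_r}(R_r/J_r,M_r)\}_r,\qquad\text{so that}\quad T_0(M_\infty)=\{M_r/J_rM_r\}_r.\]

\begin{lemma}[Dimension shifting]\label{lem_shift}
Let $M_\infty$ be an $R_\infty$-module and $i\ge0$. If $T_0(M_\infty)=0$ and $T_i(J_\infty)=0$, then $T_{i+1}(M_\infty)\cong T_i(\Omega M_\infty)$.
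\end{lemma}

\begin{proof}
As $T_0(M_\infty)=0$, for each $r$ there is $s\ge r$ such that $M_s\to M_r$ lands in $J_rM_r$. This gives a map
\[\Tor_{i+1}^{R_s}(R_s/J_s,M_s)\To\Tor_{i+1}^{R_r}(R_r/J_r,J_rM_r),\]
whose compositions with the maps induced by $J_sM_s\subseteq M_s$ and by $J_rM_r\subseteq M_r$ are the transition maps. Hence $T_{i+1}(J_\infty M_\infty)\to T_{i+1}(M_\infty)$ is an isomorphism of pro abelian groups, and the long exact Tor sequence of \eqref{eq_ses} reads
\[T_{i+1}(J_\infty[M_\infty])\stackrel{\ep}{\To}T_{i+1}(M_\infty)\To T_i(\Omega M_\infty)\To T_i(J_\infty[M_\infty]).\]
The first map is zero by Remark \ref{rem_free}. Since Tor commutes with direct sums, the last term is
\[\{\Tor_i^{R_r}(R_r/J_r,J_r)\otimes_\Z\Z[M_r]\}_r.\]
A transition map of this system vanishes whenever the corresponding transition map of $T_i(J_\infty)$ does, so the last term is zero. Thus the middle map is an isomorphism.
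\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
For all $i\ge0$ we have
\[T_i(J_\infty)\cong\{\Tor_{i+1}^{R_r}(R_r/J_r,R_r/J_r)\}_r\qquad\text{and}\qquad T_0(\Omega^iJ_\infty)=\{U_i(J_r)\}_r.\]
The second identity holds by definition. The first comes from $0\to J_r\to R_r\to R_r/J_r\to0$, using for $i=0$ that $J_r/J_r^2\to R_r/J_r$ is zero.

Suppose that $(a_n)$ and $(b_n)$ both hold, i.e., that $T_i(J_\infty)=0=T_0(\Omega^iJ_\infty)$ for $0\le i<n$. Then Lemma \ref{lem_shift} applies to $M_\infty=\Omega^jJ_\infty$ and $i=n-1-j$, for $j=0,\dots,n-1$, and yields
\begin{equation}\label{eq_chain}
T_n(J_\infty)\cong T_{n-1}(\Omega J_\infty)\cong\cdots\cong T_0(\Omega^nJ_\infty).
\end{equation}
(For $n=0$ the two ends are equal.) This is the asserted isomorphism.

The equivalence follows by induction, since $(a_0)$ and $(b_0)$ are empty. Indeed, if one of $(a_{n+1})$ and $(b_{n+1})$ holds, then $(a_n)$ and $(b_n)$ both hold by the inductive hypothesis, and \eqref{eq_chain} gives the other. This proves the proposition, and with it Theorems \ref{thm_intrinsic} and \ref{thm_main}.
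\end{proof}

The applications to cyclic and Andr\'e--Quillen homology in \cite{Morrow} use Theorem \ref{thm_main} together with the following by-product of its original proof. We have not needed it, but record that it too follows by dimension shifting.

\begin{corollary}[{\cite[Cor.~1.12]{Morrow}}]
If $I$ is a pro Tor-unital ideal of a ring $A$ and $N$ is an $A$-module, then $\{\Tor_n^A(A/I^r,N/I^rN)\}_r=0$ for all $n>0$. The analogous statement holds for right modules.
\end{corollary}

\begin{proof}
Take $R_r=A$ and $J_r=I^r$. We show by induction on $n>0$ that $T_n(M_\infty)=0$ for every $M_\infty$ satisfying $J_rM_r=0$ for all $r$. Let $P_r$ be the free $A/I^r$-module on the set $M_r$, and let $M_r'=\Ker(P_r\to M_r)$. Condition (i) gives $T_n(P_\infty)=0$, by the direct sum argument in Lemma \ref{lem_shift}, so
\[T_n(M_\infty)\cong\Ker\big(T_{n-1}(M'_\infty)\to T_{n-1}(P_\infty)\big).\]
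For $n=1$ this is the kernel of the inclusion $M'_\infty\subseteq P_\infty$, and for $n>1$ it vanishes by the inductive hypothesis. For right modules pass to $A^{\mathrm{op}}$, which leaves condition (i) unchanged.
\end{proof}

\section{Ideals of commutative, Noetherian rings}\label{sec_noeth}

For completeness we derive the two principal consequences of Theorem \ref{thm_main}. These deductions are not new. They follow \cite[\S2]{Morrow}, and the Artin--Rees argument is due to M.~Andr\'e \cite[Lem.~X.11]{Andre}.

\begin{theorem}[{\cite[Thm.~0.3]{Morrow}}]\label{thm_noeth}
Every ideal $I$ of a commutative, Noetherian ring $A$ is pro Tor-unital.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_main} it is enough to check condition (i). Fix $n,r\ge1$, choose a resolution $F_\bullet\to A/I^r$ by finitely generated free modules, and let $N\subseteq F_{n-1}$ be the image of $F_n$. Then, naturally in $s$,
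\[\Tor_n^A(A/I^s,A/I^r)=\Ker(N/I^sN\to F_{n-1}/I^sF_{n-1})=(N\cap I^sF_{n-1})/I^sN.\]
The Artin--Rees lemma provides $s\ge r$ with $N\cap I^sF_{n-1}\subseteq I^rN$. For this $s$ the second arrow in
\[\Tor_n^A(A/I^s,A/I^s)\To\Tor_n^A(A/I^s,A/I^r)\To\Tor_n^A(A/I^r,A/I^r)\]
is zero, and hence so is the transition map.
\end{proof}

The passage to $K$-theory rests, here as in \cite{Morrow}, on the criterion of Geisser--Hesselholt \cite[Thm.~3.1]{GH11}, which we quote and which played no part above: {\em if a ring homomorphism $A\to B$ carries a pro Tor-unital ideal $I\subseteq A$ isomorphically onto an ideal of $B$, then $\{K_n(A,I^r)\}_r\to\{K_n(B,I^r)\}_r$ is an isomorphism for all $n\in\Z$.}

\begin{corollary}[{\cite[Cor.~0.4]{Morrow}}]
Suppose that a ring homomorphism $A\to B$ carries an ideal $I\subseteq A$ isomorphically onto an ideal of $B$, and that $A$ or $B$ is commutative and Noetherian. Then $\{K_n(A,I^r)\}_r\to\{K_n(B,I^r)\}_r$ is an isomorphism for all $n\in\Z$.
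\end{corollary}

\begin{proof}
Theorem \ref{thm_noeth} verifies the hypothesis of the criterion.
\end{proof}

\end{document}
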